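# A Separator-Based Approach to Exact Leader Selection in Directed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the choice of as few leaders as possible in a network with unknown weights. For every directed graph with $n$ vertices and $m$ arcs, and every set of target nodes, we compute a smallest leader set whose derived set contains all targets in time $2^{O(k\log k)}\,n(n+m)$, where $k$ is the optimal number of leaders. These are precisely the leader sets that, for all weights, can move the targets arbitrarily without changing the final state of any other node. In particular, minimum leader selection for strong structural controllability is fixed-parameter tractable. Two hardness results delimit the theorem. Leader selection is W[2]-hard if the other nodes may be disturbed, and W[1]-hard if the state matrix has a structurally zero diagonal.

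## I. Introduction

A network of dynamical agents is commonly described by a directed graph, in which some vertices, the leaders, receive an external input. Often the graph is known and its weights are not. A designer then wants a small set of leaders that works for every choice of weights.

Structural controllability was introduced by Lin [1], and its strong form, which covers all admissible weights, by Mayeda and Yamada [2]. Strong structural controllability of networks is characterized by zero forcing [3], [4], [5]. Since large networks may need many leaders, attention has also turned to controlling a prescribed set of target nodes [6], [7], [8].

These characterizations test a given leader set, but they do not find an optimal one. That problem is NP-hard [4], [9], [10]. Van Waarde, Camlibel and Trentelman [8] pose it for target control and propose a heuristic. Other heuristics appear in [10], [11], and [12] surveys the area. To our knowledge, the best exact bound for general directed graphs was the $n^{k+O(1)}$ obtained by trying all sets of $k$ leaders.

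More is known for full control of undirected graphs. There, a zero forcing set of size $k$ bounds the treewidth by $k$, which gives an algorithm with running time $2^{O(k^2)}n$ [9], [13], [14]. The treewidth bound fails for directed graphs, and it fails when only targets must be controlled. Nearby problems are intractable: if some vertices are leaders at no cost, the problem is W[P]-complete [15].

We obtain three results. The main one is an exact algorithm for arbitrary directed graphs and target sets, whose running time is $2^{O(k\log k)}n(n+m)$. It applies to what we call selective target control, which includes full control. By duality it also places a minimum number of sensors for reconstructing the target states. Next, we show that the leader selection problem of [8], in its original form with arbitrary targets, is W[2]-hard. Last, for the pattern matrices of [5], we show that leader selection is fixed-parameter tractable if no diagonal entry is structurally zero, and W[1]-hard in general.

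Our algorithm borrows from the algorithm of Chen et al. for directed feedback vertex set [16], which compresses a known solution using important separators [17], [18]. It also borrows the recursion used to construct directed tree decompositions [19], [20]. Two further ideas are needed. An optimal solution may use entirely different forces from the known one, and a counting argument shows that it can nevertheless be built from cuts. Moreover, whenever full control is too expensive, we extract $O(k)$ vertices that no $k$ leaders can all force. This allows us to cut away the part of the network that the targets do not need.

Section II collects preliminaries and Section III states the problem. The results and their proofs are in Section IV, and Section V concludes.

## II. Preliminaries

Let $G=(V,E)$ be a directed graph without loops or multiple arcs, with $n$ vertices and $m$ arcs. We write $N[v]$ for the set consisting of $v$ and its out-neighbours. Paths and walks are directed and may have length zero. In running times, $\log k$ stands for $\log(k+2)$.

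A problem is *fixed-parameter tractable* if it can be solved in time $f(k)n^{O(1)}$. A problem that is W[1]-hard or W[2]-hard has no such algorithm unless FPT $=$ W[1]; see [21].

### A. Systems defined on graphs

The qualitative class $\mathcal Q(G)$ consists of the real matrices $X$ such that, for $v\ne w$, we have $X_{wv}\neq0$ if and only if $(v,w)\in E$. The subclass $\mathcal Q_d(G)$ of *distance-information preserving* matrices [8] requires in addition that $(X^j)_{wv}\ne0$ whenever the distance from $v$ to $w$ is $j\geq1$. It is proved in [8, Sec. IV-B] that for each $X\in\mathcal Q(G)$ there is an invertible diagonal matrix $\Delta$ with $X\Delta\in\mathcal Q_d(G)$.

Given leaders $V_L$ and targets $V_T$, consider
$$\dot x=Xx+Uu,\qquad y=Hx,$$
where the columns of $U$ and of $H^T$ are the unit vectors $e_v$ with $v\in V_L$ and $v\in V_T$, respectively. Denote the reachable subspace by $\langle X\mid\operatorname{im}U\rangle$. The triple $(G;V_L;V_T)$ is *targeted controllable* with respect to a class of matrices if $H\langle X\mid\operatorname{im}U\rangle=\mathbb R^{|V_T|}$ for all $X$ in that class.

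### B. Zero forcing in marked graphs

A *marked graph* is a graph $G$ together with a set $F\subseteq E\cup\{(v,v):v\in V\}$ of *firm pairs*. Vertices are black or white, and we use the following rule.

> If $w$ is the only white vertex in $N[v]$ and $(v,w)\in F$, then $v$ *forces* $w$, which becomes black.

For $F=E$ this is the usual color-change rule. An induced subgraph inherits the firm pairs between its vertices.

Start with the vertices of $L$ black and apply the rule exhaustively. The forces, in order, form a *chronological list*, and the final black set is the *derived set* $D(L)$. An available force stays available until its target is black. Hence $D(L)$ does not depend on the list, and the operator $D$ is monotone and idempotent. It can be evaluated in time $O(n+m)$. We call $L$ a *forcing set* if $D(L)=V$.

At any moment of the process, a black vertex is *idle* if it has not yet performed a force.

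**Lemma 1.** *Fix a chronological list for $L$. At every moment there are exactly $|L|$ idle vertices, and every arc leaving the black set starts at an idle vertex. The forces $v\to w$ with $v\ne w$ form $|L|$ vertex-disjoint paths, called chains, which start at the vertices of $L$.*

**Proof.** After $v$ has forced, all of $N[v]$ is black. So $v$ is black and never forces again. If the black set is $B$, exactly $|B|-|L|$ of its vertices have forced, which proves the first statement.

A vertex that forces another vertex is already black and has not forced itself. It therefore belongs to $L$ or was forced earlier by a different vertex. Since each vertex is forced at most once, the second statement follows. ∎

### C. Separators

A vertex set $Q$ *separates $A$ from $B$* if it meets every path from $A$ to $B$. It may contain vertices of $A$ and $B$. Minimality of separators always refers to inclusion.

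**Lemma 2.** *Given $A$, $B$ and $k$, one can compute in time $4^k(k+1)^{O(1)}(n+m)$ a family $\mathcal I(A,B,k)$ of minimal separators of $A$ from $B$, each of size at most $k$, with the following properties.*

1. *For every $j$, at most $4^j$ members have size $j$.*
2. *For every minimal separator $Q_1$ of $A$ from $B$ with $|Q_1|\le k$, some member $Q'$ satisfies $|Q'|\le|Q_1|$ and separates $A$ from $Q_1$.*

**Proof.** Reverse all arcs. Add a vertex $\beta$ with arcs to $B$ and a vertex $\alpha$ with arcs from $A$. The separators of $A$ from $B$ become the subsets of $V$ separating $\beta$ from $\alpha$. For such a set $Q$, let $R(Q)$ be the set reachable from $\beta$ after deleting $Q$.

A minimal separator $Q$ is *important* if no separator $Q'$ with $|Q'|\le|Q|$ has $R(Q')\supsetneq R(Q)$. There are at most $4^j$ important separators of size at most $j$, and those of size at most $k$ can be listed in the stated time [18, Lemma 4.2]. Let these form $\mathcal I(A,B,k)$.

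Given $Q_1$, consider the separators $Q'$ with $|Q'|\le|Q_1|$ and $R(Q')\supseteq R(Q_1)$. Choose one that maximizes $|R(Q')|$ and, subject to this, minimizes $|Q'|$. It is important. By minimality of $Q_1$, each $q\in Q_1$ has an in-neighbour in $R(Q_1)$, so $q\in R(Q')\cup Q'$. Hence $Q'$ meets every path from $q$ to $\alpha$. Reversing the arcs again gives property 2. ∎

**Lemma 3.** *Let $c\geq1$. Suppose that in a search tree, a node with budget $j$ has at most $c\,4^i$ children with budget $j-i$ for each $1\le i\le j$, and no other children. If the root has budget $k$, the tree has at most $(10c)^k$ nodes.*

**Proof.** The case $k=0$ is clear. For $k\geq1$, induction bounds the number of nodes by
$$1+\sum_{i=1}^k c\,4^i(10c)^{k-i}\le 1+\tfrac23(10c)^k\le(10c)^k.\qquad∎$$

## III. Problem statement

**Definition 1.** The triple $(G;V_L;V_T)$ is *selectively controllable* with respect to a class of matrices if $\operatorname{im}H^T\subseteq\langle X\mid\operatorname{im}U\rangle$ for all $X$ in that class.

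Thus the input can add any prescribed displacement to the final states of the targets, while all other nodes end where they would have ended without input. This implies targeted controllability. For $V_T=V$, both notions equal strong structural controllability.

By duality, the same inclusion says that $Hx(0)$ can be reconstructed from the measurements $U^Tx$ of the system $\dot x=X^Tx$. This is the strong structural form of the functional observability studied in [22].

For $\mathcal Q(G)$, the following characterization is due to [7]. We include a proof that also covers $\mathcal Q_d(G)$.

**Proposition 4.** *Let $F=E$. With respect to either $\mathcal Q(G)$ or $\mathcal Q_d(G)$, the triple $(G;V_L;V_T)$ is selectively controllable if and only if $V_T\subseteq D(V_L)$.*

**Proof.** The reachable subspace is $X$-invariant and contains $e_v$ for all $v\in V_L$. If $v$ forces $w$, then $Xe_v=\sum_{u\in N[v]}X_{uv}e_u$ with $X_{wv}\neq0$. By induction, the subspace contains $e_w$ for all $w\in D(V_L)$.

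Conversely, suppose that $\Omega=V\setminus D(V_L)$ contains a target $t$, and let $z$ be the indicator vector of $\Omega$. No vertex outside $\Omega$ has exactly one out-neighbour in $\Omega$, and the diagonal entries are free. We can therefore choose $X\in\mathcal Q(G)$, column by column, with $z^TX=0$. Replacing $X$ by $X\Delta$, we may assume that $X\in\mathcal Q_d(G)$. Since $z^TU=0$, the vector $z$ is orthogonal to the reachable subspace. But $z^Te_t=1$. ∎

**Problem 1.** Given $G$ and $V_T$, compute a smallest $V_L$ for which $(G;V_L;V_T)$ is selectively controllable.

**Problem 2** (posed in [8]). Given $G$ and $V_T$, compute a smallest $V_L$ for which $(G;V_L;V_T)$ is targeted controllable with respect to $\mathcal Q_d(G)$.

For both problems, we ask whether the exponential part of the running time can be confined to the number of leaders.

## IV. Main results

Section IV-A states the main theorem. Sections IV-B and IV-C develop two subroutines, and Section IV-D completes the proof. Section IV-E treats Problem 2, and Section IV-F treats state matrices with a prescribed diagonal pattern.

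### A. Exact leader selection

**Theorem 5.** *Given a marked graph and a set $T\subseteq V$, a smallest set $L$ with $T\subseteq D(L)$ can be computed deterministically in time*
$$2^{O(k\log k)}\,n(n+m),$$
*where $k=|L|$.*

Taking $F=E$ and applying Proposition 4 gives the following.

**Corollary 6.** *Problem 1 can be solved in time $2^{O(k\log k)}n(n+m)$, where $k$ is its optimal value. The same bound holds for Problem 2 with $V_T=V$, that is, for computing a minimum zero forcing set of a directed graph.*

In particular, these problems are solvable in polynomial time whenever $O(\log n/\log\log n)$ leaders suffice.

Theorem 5 also contains directed feedback vertex set. If $F$ consists of the pairs $(v,v)$, then $L$ is a forcing set exactly when $G-L$ is acyclic. For that special case, tractability is the theorem of [16], whose dependence on $k$ was recently improved in [23].

**Example 1.** On the vertices $1,\dots,r$, take the arcs $(i,i+1)$ and all arcs $(j,i)$ with $j>i$. The single leader $1$ forces every vertex, although the underlying undirected graph is complete. Now add $r$ new vertices, each with an arc from vertex $r$. Full control needs at least $r$ leaders, while one leader still suffices for $T=\{1,\dots,r\}$. Thus the parameter in Theorem 5 bounds neither the treewidth nor the zero forcing number.

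### B. Compressing a forcing set

We first assume that some forcing set is known, and look for a smaller one.

**Proposition 7.** *Given a marked graph, a forcing set $S$ and an integer $k$, one can find a forcing set of size at most $k$, or decide that none exists, in time $2^{O(s\log s)}(n+m)$, where $s=k+|S|$.*

Fix a chronological list for $S$. For $w\notin S$, let $p(w)$ be the vertex that forces $w$ in this list. The map $p$ is injective.

The algorithm searches over sets $L$ with $|L|\le k$, starting from $L=\varnothing$. Put $B=D(L)$ and $\Omega=V\setminus B$. If $\Omega=\varnothing$, it returns $L$. Otherwise, we distinguish two kinds of vertices:

- $v$ is *assigned* if $v=p(w)$ for some $w\in\Omega\setminus S$;
- $v$ is *spare* if it is not assigned and $|N[v]\cap\Omega|\ge2$.

There are $|\Omega\setminus S|$ assigned vertices. The $|B|-|L|$ vertices that force in a derivation of $B$ satisfy $N[v]\subseteq B$, so they are neither assigned nor spare. The number of spare vertices is therefore at most
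$$n-|\Omega\setminus S|-(|B|-|L|)=|\Omega\cap S|+|L|\le s.$$
Form a set $A$ by taking one arbitrary vertex of $\Omega$, and two vertices of $N[v]\cap\Omega$ for each spare $v$. Then $|A|\le2s+1$.

Define a graph $\Gamma$ on $\Omega$ as follows. For each $w\in\Omega\setminus S$, it has an arc $(u,w)$ from every $u\in N[p(w)]\cap\Omega$ other than $w$. This graph has at most $m$ arcs. It is acyclic, because such a vertex $u$ is black before $w$ in the list for $S$.

Every $w\in\Omega\setminus S$ has an in-neighbour in $\Gamma$, since otherwise $p(w)$ could force $w$ from $B$. Hence every vertex of $\Gamma$ is reachable from $S_\Omega=S\cap\Omega$. Moreover,
$$Q\text{ separates }S_\Omega\text{ from }w\text{ in }\Gamma\quad\Longrightarrow\quad w\in D(B\cup Q).\tag{1}$$
To prove (1), use induction along a topological order of $\Gamma$. If $w\notin Q$, then $w\notin S$, and $Q$ separates $S_\Omega$ from each in-neighbour of $w$. These in-neighbours become black, after which $p(w)$ can force $w$.

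The *children* of $L$ are the sets $L\cup Q'$ with
$$a\in A,\qquad Q'\in\mathcal I(S_\Omega,\{a\},k-|L|),$$
where the separators are computed in $\Gamma$. Each $Q'$ is nonempty and disjoint from $L$.

**Lemma 8.** *Suppose that $\Omega\neq\varnothing$ and that $L$ is contained in a forcing set of size at most $k$. Then some child of $L$ is contained in a forcing set of size at most $k$.*

**Proof.** There is a set $C\subseteq\Omega$ with $|C|\le k-|L|$ and $D(B\cup C)=V$. Consider a chronological list for $B\cup C$. Every vertex $v$ that forces in this list has $|N[v]\cap\Omega|\geq2$, since otherwise its force would already be available from $B$. Thus $v$ is assigned or spare.

Stop the process just before the first force by a spare vertex, or at its end if there is no such force. Let $B\cup Y$ be the black set at that moment, where $C\subseteq Y\subseteq\Omega$. If we stopped at a spare vertex $v$, all but one vertex of $N[v]$ are black. Otherwise $Y=\Omega$. In both cases $Y$ contains some $a\in A$.

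Define
$$Q=(Y\cap S)\ \cup\ \{w\in Y\setminus S:\ N[p(w)]\not\subseteq B\cup Y\}.$$
The $|Y|-|C|$ forces performed so far were made by distinct assigned vertices $p(w)$. Each of them has $N[p(w)]\subseteq B\cup Y$. Since $w\in N[p(w)]\cap\Omega$, this gives $w\in Y\setminus Q$. Consequently $|Y|-|C|\le|Y|-|Q|$, that is,
$$|Q|\le|C|.$$
Note that this count does not require $p(w)$ to have forced $w$ itself.

A vertex of $Y\setminus Q$ is not in $S$, and all its in-neighbours in $\Gamma$ lie in $Y$. Following a path backwards therefore shows that $Q$ separates $S_\Omega$ from $Y$.

Choose a minimal $Q_1\subseteq Q$ that separates $S_\Omega$ from $a$, and let $Q'$ be given by Lemma 2. Put $Q^*=(Q\setminus Q_1)\cup Q'$. By (1), the set $D(B\cup Q^*)$ contains $Q_1$, and hence $Q$. By (1) again it contains $Y$, and hence $C$. Thus $L\cup Q^*$ is a forcing set. It has size at most $|L|+|C|\le k$ and contains the child $L\cup Q'$. ∎

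**Proof of Proposition 7.** By Lemma 8, the search finds a forcing set of size at most $k$ whenever one exists. Give the node $L$ the budget $k-|L|$. By Lemma 3, the tree has at most $(20s+10)^k$ nodes. Each node takes linear time plus at most $2s+1$ applications of Lemma 2. ∎

**Example 2.** Take a path on the vertices $1,\dots,6$ with arcs in both directions. Let $F=E$, $S=\{3,4\}$ and $k=1$. At the root, the spare vertices are $1$ and $6$, so $1\in A$. The only single vertex separating $S$ from $1$ in $\Gamma$ is $1$ itself. Hence the forcing set $\{1\}$ is a child of the root. Its chain runs against the chain $3\to2\to1$ of the known solution.

### C. Forcing sets and obstructions

**Definition 2.** A set $O\subseteq V$ is a *$k$-obstruction* if no set $L$ with $|L|\le k$ satisfies $O\subseteq D(L)$.

**Proposition 9.** *Given a marked graph and an integer $k$, one can compute in time $2^{O(k\log k)}n(n+m)$ either a forcing set of size at most $k$, or a $k$-obstruction of size at most $8k+6$.*

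We will build forcing sets for larger and larger induced subgraphs. An arbitrary induced subgraph can need many more leaders than $G$, so the subgraphs must be chosen with care.

A set $W$ *guards* a set $K$ disjoint from it if every walk that avoids $W$ and has both ends in $K$ stays inside $K$. For example, $W$ guards each strong component of $G-W$. We write $D_K$ for the derived set in $G[K]$.

**Lemma 10.** *Suppose that $W$ guards $K$. For every $L\subseteq V$ there is $L'\subseteq K$ with $|L'|\le|L|+|W|$ and $D(L)\cap K\subseteq D_K(L')$.*

**Proof.** Fix a chronological list for $L$. Let $L'$ consist of $L\cap K$ and the vertices of $K$ that are forced from outside $K$. The forces within $K$ can be repeated in $G[K]$, in the same order, starting from $L'$. This proves the inclusion.

The vertices of $L'$ are the first vertices of the maximal subpaths of chains inside $K$. Two consecutive such subpaths on a chain have a vertex of $W$ between them. There are $|L|$ chains and they are disjoint, so $|L'|\le|L|+|W|$. ∎

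**Lemma 11.** *Let $|W|=2k+2$. If $W$ is not a $k$-obstruction, there are sets $W'\subseteq W$ and $Q\subseteq V$, with $|W'|=k+1$ and $|Q|\le k$, such that $Q$ separates $W'$ from $W\setminus W'$.*

**Proof.** Let $W\subseteq D(L)$ with $|L|\le k$. Stop the forcing process when exactly $k+1$ vertices of $W$ are black, and let these form $W'$. Let $Q$ be the set of idle vertices at that moment, and apply Lemma 1. ∎

Such a pair $(W',Q)$ can be found, or ruled out, by at most $4^{k+1}$ minimum cut computations, each taking time $O((k+1)(n+m))$. Every strong component of $G-Q$ then contains at most $k+1$ vertices of $W$.

**Proof of Proposition 9.** Put $\kappa=4k+3$. We first define an operation $\mathrm{Shrink}(K,S)$. Its input is a set $K$ guarded by at most $3k+3$ vertices, and a forcing set $S$ of $G[K]$ with $|S|\le2\kappa$. It uses Proposition 7 to return a forcing set of $G[K]$ of size at most $\kappa$.

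If there is no such set, the whole computation halts and outputs $S$. In that case $S$ is a $k$-obstruction in $G$. Indeed, suppose that $S\subseteq D(L)$ with $|L|\le k$. Lemma 10 gives a set $L'$ with $|L'|\le\kappa$ and $S\subseteq D_K(L')$. Then $L'$ is a forcing set of $G[K]$, a contradiction.

The following procedure takes a nonempty set $K$ and a guard $W$ with $|W|\le2k+2$. Unless it halts with an obstruction, it returns a forcing set of $G[K]$ of size at most $\kappa$.

**Algorithm 1: $\mathrm{Solve}(K,W)$**

1. If $|W|<2k+2$, put $Q=\varnothing$. Otherwise find $Q$ as in Lemma 11. If there is none, halt with the obstruction $W$.
2. Choose $c\in K$ and put $W^+=W\cup Q\cup\{c\}$.
3. List the strong components $C_1,\dots,C_r$ of $G-W^+$ contained in $K$, so that no arc goes from $C_i$ to $C_j$ for $i<j$.
4. For each $i$, let $M_i$ be the strong component of $G-Q$ containing $C_i$. Put $W_i=Q\cup\{c\}\cup(W\cap M_i)$.
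5. Put $S_0=\varnothing$. For $i=1,\dots,r$, put $K_i=C_1\cup\dots\cup C_i$ and
$$S_i=\mathrm{Shrink}\big(K_i,\ S_{i-1}\cup\mathrm{Solve}(C_i,W_i)\big).$$
6. Return $\mathrm{Shrink}\big(K,\ S_r\cup(K\cap W^+)\big)$.

We check that every call has a valid input. Since $W$ guards $K$, a strong component of $G-W^+$ that meets $K$ lies inside $K$. Hence the sets $C_i$ partition $K\setminus W^+$.

*The recursive calls.* If $|W|<2k+2$, then $|W_i|\le|W|+1\le 2k+2$. Otherwise $|W_i|\le k+1+(k+1)$. The strong component of $G-W_i$ containing $C_i$ avoids $Q$, so it lies in $M_i$. It therefore avoids all of $W^+$ and equals $C_i$. Thus $W_i$ guards $C_i$.

*Step 5.* A walk that avoids $W^+$ and has both ends in $K_i$ stays in $K$. The index of its component never increases, so it stays in $K_i$. Hence $K_i$ is guarded by $W^+$, which has at most $3k+3$ vertices.

No arc goes from $K_{i-1}$ to $C_i$. So $S_{i-1}$ forces all of $K_{i-1}$ inside $G[K_i]$, and afterwards the forces of $G[C_i]$ can be performed. The second argument of Shrink is therefore a forcing set of $G[K_i]$, of size at most $2\kappa$.

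*Step 6.* The vertices of $K\cap W^+$ are black from the start and block no force of $G[K\setminus W^+]$. There are at most $k+1$ of them. So the second argument is a forcing set of $G[K]$ of size at most $2\kappa$.

Now run $\mathrm{Solve}(V,\varnothing)$. If it returns a forcing set $S$, apply Proposition 7 once more with the bound $k$. Either we obtain a forcing set of size at most $k$, or none exists. In the latter case $S$ is a $k$-obstruction, because $S\subseteq D(L)$ implies $D(L)=V$. Every obstruction produced has size at most $2\kappa=8k+6$.

Distinct calls of Solve choose distinct vertices $c$. There are thus at most $n$ such calls, and at most $2n$ calls of Shrink. Each call, apart from its subcalls, takes time $2^{O(k\log k)}(n+m)$. ∎

### D. From full control to target control

To *seal* a vertex $v$ means to delete all arcs leaving $v$ and all firm pairs $(v,w)$, including $(v,v)$. Let $G_\Sigma$ be the marked graph in which the vertices of $\Sigma$ are sealed, and put $T_\Sigma=T\cup\Sigma$. A sealed vertex never forces, and every force in $G_\Sigma$ is also a force in $G$.

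For a fixed $k$, we run the following search from $\Sigma=\varnothing$.

**Algorithm 2: $\mathrm{Search}(\Sigma)$**

1. Let $R$ be the set of vertices reachable from $T_\Sigma$ in $G_\Sigma$, and put $G'=G_\Sigma[R]$.
2. Apply Proposition 9 to $G'$. If it gives a forcing set, output that set and stop.
3. Otherwise let $O$ be the obstruction. For each $s\in O\setminus T_\Sigma$ and each $Q'\in\mathcal I(T_\Sigma,\{s\},k-|\Sigma|)$, computed in $G'$, call $\mathrm{Search}(\Sigma\cup Q')$.

In step 3, the vertex $s$ is reachable from $T_\Sigma$, so $Q'$ is nonempty. No sealed vertex lies on a path to $s$. Therefore every minimal separator of $T_\Sigma$ from $s$ is disjoint from $\Sigma$.

Call $\Sigma$ *feasible* if some set of at most $k$ vertices has a derived set in $G_\Sigma$ that contains $T_\Sigma$.

**Lemma 12.** *If $\Sigma$ is feasible and step 3 is reached, then one of the sets $\Sigma\cup Q'$ is feasible.*

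**Proof.** No arc of $G_\Sigma$ leaves $R$, so the empty set guards $R$. By Lemma 10 there is $L\subseteq R$ with $|L|\le k$ whose derived set $B$ in $G'$ contains $T_\Sigma$. Since $O$ is an obstruction, some $s\in O$ lies outside $B$. In particular, $s\notin T_\Sigma$.

Fix a chronological list for $L$ in $G'$, and let $Q$ be the set of vertices that are idle at its end. By Lemma 1, we have $|Q|\le k$, and $Q$ separates $T_\Sigma$ from $s$. Also $\Sigma\subseteq Q$.

Choose a minimal $Q_1\subseteq Q$ that separates $T_\Sigma$ from $s$. It is disjoint from $\Sigma$, so $|Q_1|\le k-|\Sigma|$. Let $Q'$ be given by Lemma 2, and put
$$Q^*=(Q\setminus Q_1)\cup Q'.$$
Then $|Q^*|\le k$ and $\Sigma\cup Q'\subseteq Q^*$.

Let $Y$ be the set of end vertices of paths in $G'$ that start in $T_\Sigma$ and avoid $Q^*$. Such a path avoids $Q_1$, because $Q'$ separates $T_\Sigma$ from $Q_1$. It therefore avoids $Q$, and by Lemma 1 it stays in $B\setminus Q$. So every vertex of $Y$ performs a force in the chosen list. By the definition of $Y$,
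$$T_\Sigma\subseteq Y\cup Q^*,\qquad N[v]\subseteq Y\cup Q^*\quad\text{for all }v\in Y.$$

Obtain $L^*$ from $Y\cup Q^*$ by removing the $|Y|$ vertices that are forced by members of $Y$. Then $|L^*|=|Q^*|\le k$.

Starting from $L^*$, perform the forces of the vertices of $Y$ in their original order. When $v\in Y$ is due to force $w$, every other vertex of $N[v]$ belongs to $L^*$ or was forced earlier by a member of $Y$. Hence all these forces are valid, and $Y\cup Q^*$ becomes black. None of them is performed by a vertex of $\Sigma\cup Q'$, so they are valid in $G_{\Sigma\cup Q'}$. As $T_\Sigma\cup Q'\subseteq Y\cup Q^*$, the set $\Sigma\cup Q'$ is feasible. ∎

**Proof of Theorem 5.** Suppose that Algorithm 2 outputs $L$. Since no arc of $G_\Sigma$ leaves $R$, the forces of $G'$ are valid in $G_\Sigma$, and hence in $G$. Thus $|L|\le k$ and $T\subseteq R\subseteq D(L)$.

Conversely, suppose that such a set exists. Then $\varnothing$ is feasible. By Lemma 12, the search tree has a branch of feasible sets that continues until step 2 succeeds. This branch is finite, because $|\Sigma|$ increases and never exceeds $k$.

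Give the node $\Sigma$ the budget $k-|\Sigma|$. By Lemma 3, the tree has at most $(80k+60)^k$ nodes. By Proposition 9 and Lemma 2, each takes time $2^{O(k\log k)}n(n+m)$. Running the search for $k=0,1,2,\dots$ until it succeeds gives a minimum leader set within the claimed time. ∎

### E. Target control without selectivity

A leader set found for Problem 1 is also admissible for Problem 2. It exceeds the optimum of Problem 2 by at most $|V\setminus V_T|$, because targeted controllability implies that $V_L\cup(V\setminus V_T)$ is a zero forcing set [8, Sec. IV-C].

For arbitrary targets, an exact algorithm like that of Theorem 5 cannot be expected. Related covering reductions are known for generic target control [24].

**Theorem 13.** *Problem 2 is W[2]-hard when parameterized by the number of leaders, even for acyclic graphs. The same holds with $\mathcal Q(G)$ in place of $\mathcal Q_d(G)$.*

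**Proof.** We reduce from Set Cover, which is W[2]-hard when parameterized by the size of the cover [21]. Let the sets $S_1,\dots,S_q$ have union $\{1,\dots,r\}$. Create vertices $s_1,\dots,s_q$ and targets $t_1,\dots,t_r$. For every $j$ and every $i\in S_j$, add a path of length $i$ from $s_j$ to $t_i$, with new internal vertices.

Targeted controllability requires each target to be reachable from a leader. The indices of the targets reachable from any one vertex lie in a single set $S_j$. So $k$ leaders yield a cover of size at most $k$.

Conversely, given a cover, take the corresponding vertices $s_j$ as leaders, and let $X\in\mathcal Q(G)$. For each $i$, choose a set $S_j$ of the cover that contains $i$. The $i$th entry of $HX^ie_{s_j}$ is the product of the weights along the unique path from $s_j$ to $t_i$, so it is nonzero. The later entries vanish, because those targets are at distance greater than $i$ from $s_j$. These $r$ vectors are linearly independent, which proves targeted controllability. ∎

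### F. Prescribed diagonal patterns

We finally consider full control in the model of [5], which includes the zero/nonzero patterns of [2]. A *pattern* is a matrix $\mathcal A\in\{0,*,?\}^{n\times n}$. Its realizations have a zero at each $0$, a nonzero number at each $*$, and an arbitrary number at each $?$. A set $V_L$ *controls* $\mathcal A$ if $(X,U)$ is controllable for every realization $X$.

Color the rows in $V_L$ black. Suppose that a column has exactly one entry different from $0$ in a white row, and that this entry is $*$. Then that row may be colored black. We say that $V_L$ *forces* the pattern if all rows can become black.

Let $\bar{\mathcal A}$ be obtained from $\mathcal A$ by changing each diagonal $0$ to $*$ and every other diagonal entry to $?$. It is proved in [5] that
$$V_L\text{ controls }\mathcal A\iff V_L\text{ forces both }\mathcal A\text{ and }\bar{\mathcal A}.\tag{2}$$

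**Theorem 14.** *Let $k$ be the minimum size of a set that controls $\mathcal A$.*

1. *If $\mathcal A$ has no $0$ on its diagonal, a minimum controlling set can be computed in time $2^{O(k\log k)}n^{O(1)}$.*
2. *For every $\mathcal A$, a controlling set of size at most $2k$ can be computed in that time.*
3. *Computing a minimum controlling set is W[1]-hard with parameter $k$, even if $\mathcal A$ has zero diagonal and no entry $?$.*

**Proof.** *Statement 1.* Consider a pattern without a diagonal $0$. Forcing in it is forcing in a marked graph: the arcs $(v,w)$ are given by the off-diagonal entries $\mathcal A_{wv}\ne0$, and the firm pairs by the entries $*$. For such $\mathcal A$, every force of $\bar{\mathcal A}$ is also a force of $\mathcal A$. By (2), it suffices to apply Theorem 5 to $\bar{\mathcal A}$ with $T=V$.

*Statement 2.* By (2), it suffices to take the union of minimum forcing sets for $\mathcal A$ and $\bar{\mathcal A}$. Theorem 5 applies directly to $\bar{\mathcal A}$.

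For $\mathcal A$, compute a maximum matching of rows to columns along entries different from $0$. Let its size be $n-r$. The forces of an optimal controlling set form a matching of size $n-k$, so $r\le k$.

For each unmatched column, add a new row whose only entry different from $0$ is a $?$ in that column. For each unmatched row, add a new column in the same way. The enlarged pattern is square and has a perfect matching. After permuting its columns, which does not affect forcing, it has no diagonal $0$.

The new rows cannot be forced, and the new columns cannot force. The forcing sets of the enlarged pattern are therefore the forcing sets of $\mathcal A$ together with all $r$ new rows. Theorem 5 now applies, with an optimum of at most $2k$.

*Statement 3.* Let $\mathcal A$ have an entry $*$ at position $(w,v)$ for each arc $(v,w)$ of a graph $G$, and zeros elsewhere. The two processes in (2) read as follows.

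- Rule I: a vertex of either color with exactly one white out-neighbour forces that out-neighbour.
- Rule II: a vertex $v$ with exactly one white vertex in $N[v]$ forces that vertex, which may be $v$ itself.

We reduce from the W[1]-hard Multicolored Clique problem [21]. Its input is an undirected graph with vertex classes $V_1,\dots,V_q$, where $q\geq2$. It asks for a clique with one vertex in each class. We may assume that every two classes are joined by an edge. Construct $G$ as follows.

- For each ordered pair $(i,j)$ with $i\ne j$, create a sink $o_{ij}$.
- For each $i$, join the paths $a_u\to b_u\to c_u\to d_u$, for $u\in V_i$, into one cycle $Z_i$. Add the arcs $(a_u,d_u)$, and arcs from each $c_u$ to all sinks.
- For each ordered pair $(i,j)$ with $i\ne j$, take new paths $f_e\to g_e$, one for each edge $e$ between $V_i$ and $V_j$, and join them into one cycle $Z_{ij}$. For $e=uv$, add arcs from $f_e$ to $b_u,d_u,b_v,d_v$ and $o_{ij}$.

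We claim that a multicolored clique exists if and only if at most $q^2$ leaders control $\mathcal A$.

Suppose that $u_1,\dots,u_q$ form such a clique. Choose the leader $d_{u_i}$ in each $Z_i$, and the leader $g_e$ with $e=u_iu_j$ in each $Z_{ij}$. Deleting these $q^2$ vertices leaves an acyclic graph. So Rule II succeeds, with each remaining vertex forcing itself.

Under Rule I, the vertices $b_u,d_u,g_e$ each have a single out-neighbour. They force all vertices $a_u,c_u,f_e$. Next, $a_{u_i}$ forces $b_{u_i}$, and the vertices $f_e$ of the clique edges force all sinks. The remaining vertices are then forced by $c_u\to d_u$, $a_u\to b_u$ and $f_e\to g_e$, in this order.

Conversely, suppose that at most $q^2$ leaders control $\mathcal A$. No set $N[v]$ meets one of the $q^2$ cycles $Z_i,Z_{ij}$ in exactly one vertex. By Rule II, each of these cycles must contain a leader. So each contains exactly one, and there are no other leaders.

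Let $u_i\in V_i$ be such that the leader of $Z_i$ lies in $\{a_{u_i},b_{u_i},c_{u_i},d_{u_i}\}$. Suppose that $u_1,\dots,u_q$ do not form a clique, and put
$$\Phi=\{b_u,d_u:\ u\notin\{u_1,\dots,u_q\}\}\ \cup\ \{o_{ij}:\ u_i,u_j\text{ are not adjacent}\}.$$
This set contains no leader. It contains at least two sinks, because the pairs are ordered. We check that no vertex has exactly one out-neighbour in $\Phi$.

- A vertex $a_u$ has zero or two, and a vertex $c_u$ has at least two.
- A vertex $f_e$ of $Z_{ij}$ has none if $e=u_iu_j$, and at least two otherwise.
- All other vertices have none.

Rule I therefore never colors a vertex of $\Phi$, contradicting (2). ∎

## V. Conclusions

We have given an exact algorithm for leader selection in arbitrary directed networks, whose running time is exponential only in the number of leaders. It covers strong structural controllability, selective control of any target set, and the dual sensor placement problem. It applies both to the qualitative class and to distance-information preserving matrices.

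The two hardness results show where this tractability ends. Unless FPT $=$ W[1], it extends neither to targeted controllability with arbitrary targets, as posed in [8], nor to exact selection for patterns with zeros on the diagonal. For those patterns, a factor of two is achievable within the same dependence on $k$.

We have not determined whether the factor $2^{O(k\log k)}$ in Theorem 5 can be replaced by $2^{O(k)}$, or whether the factor two in Theorem 14 can be lowered.
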